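\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{hyp}[equation]{Hypotheses}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\qgr}{\operatorname{qgr}}
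\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}
\title{Fat points of cocycle twists of Sklyanin algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davies showed that the Klein four-group twist of a 4-dimensional Sklyanin algebra at a point of infinite order has 20 point modules. We classify all fat points of this algebra and of its analogues in every dimension $n$. For $n=4$ there is an elliptic curve of them, together with 20 of each odd multiplicity and 16 of each even multiplicity. For $n>4$ there is only the elliptic curve, and there are no point modules. At points of finite order we determine exactly which twists with $n>4$ have a point module. The main step is a theorem on the fat points of the $n$-dimensional Sklyanin algebra itself.
\end{abstract}

\maketitle

\section{Introduction}
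A basic problem about a noncommutative projective space is to find its points. For a graded algebra $A$ these are the \emph{fat points}: the irreducible objects of $\qgr(A)$ whose Hilbert function is eventually a constant, called the \emph{multiplicity}. Those of multiplicity 1 are the tails of point modules. This paper is about the fat points of Sklyanin algebras and their cocycle twists.

Let $A=Q_n(E,\tau)$ be the Sklyanin algebra of dimension $n\geq3$ attached to a complex elliptic curve $E$ and a point $\tau\in E$. Write $N\in\{1,2,\dots,\infty\}$ for the order of $n\tau$. If $\ell\geq2$ and $\ell^2\mid n$, then $G=E[\ell]$ acts on $A$, and a nondegenerate 2-cocycle $\mu$ gives a twist $A^{G,\mu}$. Every nontrivial twist of $A$ by a group of translations has this form (see \S\ref{subsec: twists}).

The case $n=4$ goes back to Odesskii \cite{Od}. For $N=\infty$, Davies \cite{Dav} proved that this twist has exactly 20 point modules, and constructed a family of fat points of multiplicity 2 parameterised by $E/G$. Our first result finds all the fat points, in every dimension.

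\begin{theorem}\label{thm: infinite}
Suppose that $\tau$ has infinite order. Then $A^{G,\mu}$ has a family of fat points of multiplicity $\ell$ parameterised by $E/G$.
\begin{itemize}
\item[(i)] If $n>4$ there are no other fat points. In particular $A^{G,\mu}$ has no point modules.
\item[(ii)] If $n=4$ the other fat points consist of exactly $20$ of each odd multiplicity and exactly $16$ of each even multiplicity.
\end{itemize}
\end{theorem}

The existence of point modules can be decided with no hypothesis on $\tau$.

\begin{theorem}\label{thm: points}
Let $n>4$. Then $A^{G,\mu}$ has a point module if and only if $N=1$ or $N=\ell=2$.
\end{theorem}

A point module over $A^{G,\mu}$ corresponds to an equivariant $A$-module of multiplicity $\ell$. Both theorems therefore depend on knowing the fat points of $A$, and most of our work goes into the following result.

\begin{theorem}\label{thm: sklyanin}
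Let $A=Q_n(E,\tau)$ with $n\geq3$.
\begin{itemize}
\item[(i)] If $N=\infty$ and $n\neq4$, the only fat points of $A$ are the points of $E$.
\item[(ii)] If $N<\infty$, then $A$ has fat points of multiplicities $1,N,N^2,\dots,N^{\lceil n/2\rceil-1}$. For odd $n$ no other multiplicity occurs. For even $n$ any other multiplicity equals $kN^{n/2-2}$ with $1<k<N$.
\end{itemize}
\end{theorem}

For even $n\geq6$ we do not decide which of these values of $k$ occur. This has no effect on Theorems \ref{thm: infinite} and \ref{thm: points}.

To prove Theorem \ref{thm: sklyanin}, we take the least $d$ such that a given fat point lies on a $d$-secant space of $E$. The secant spaces through it support a sheaf on $E^d$ which, up to a line bundle, is preserved by translating any one coordinate by $n\tau$. A degree count then shows that very few curves can lie in the support. The exceptional behaviour of $n=4$ comes from the fact that multiplication by 2 on $E$ has degree 4.

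Let us describe the closest earlier work. Chirvasitu and Smith \cite{CS1} obtained the 20 point modules without assuming $N=\infty$. They also introduced the twists with $n=\ell^2$ and proved that they are noetherian and AS-regular. Their study of points and lines \cite{CS1,CS2} concerns $n=4$, with fat points of multiplicity at most 2. The fat points of $Q_3$ are described in \cite{ATV,Ar} and those of $Q_4$ in \cite{SS,Sm2}; for $n=4$ every value of $k$ occurs. For $n\geq5$, Smith \cite{Sm1} classified the point modules, Staniszkis \cite{St} studied linear modules, and Odesskii and Feigin \cite{OF2} studied the centre at points of finite order. To our knowledge Theorem \ref{thm: sklyanin} is new for $n\geq5$.

Several of our tools are borrowed. The descriptions by theta functions and the modules $\Pi_z$ of \S\ref{subsec: finite} are due to Odesskii and Feigin \cite{OF1,Od}. Sheaves on symmetric powers of $E$ were applied to these algebras by Tate and Van den Bergh \cite{TV}. The use of secant modules to produce polynomial identities follows \cite{Sm2}.

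\subsection{Contents}
Definitions are recalled in \S\ref{sec: background}, and \S\ref{sec: modules} compares the fat points of $A$ and $A^{G,\mu}$. Theorem \ref{thm: sklyanin} is proved in \S\ref{sec: sklyanin}, and Theorems \ref{thm: infinite} and \ref{thm: points} in \S\ref{sec: twists}.

\subsection{Notation}
The base field is $\C$ and modules are right modules. The category $\qgr(A)$ is that of finitely generated graded modules modulo finite-dimensional ones. We represent a fat point by a \emph{1-critical} module, in which every nonzero graded submodule has finite codimension. The standard basis of $\Z^d$ is $\epsilon_1,\dots,\epsilon_d$, and $|a|=\sum a_i$. We write $\rho\colon S^dE\to E$ for the sum map. Its fibres are complete linear systems $\PP^{d-1}$.

\section{Background}\label{sec: background}

\subsection{Sklyanin algebras}\label{subsec: sklyanin}
Write $E=\C/\Lambda$ with $\Lambda=\Z+\Z\omega$. Let $\theta$ be the odd Jacobi theta function, which has simple zeros on $\Lambda$ and satisfies $\theta(x+1)=-\theta(x)$. Let $\Theta_r(c)$ be the space of entire functions with the same multipliers as $\theta(x)^{r-1}\theta(x-c)$. It is the space of sections of a line bundle of degree $r$ on $E$, and $\Theta_r(c+1)=\Theta_r(c)$. We regard tensors as functions of several variables.

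Lift $\tau$ to $\C$ and put
\[
\eta=n\tau,\qquad \zeta(u)=\frac{\theta(u+\eta)}{\theta(u)},\qquad V_j=\Theta_n(2j\eta)=H^0(E,\cL_j).
\]
For $p\geq0$ define
\begin{equation}\label{eq: koszul}
K^p_j=\Big\{h(x_1,\dots,x_p)\prod_{a<b}\zeta(x_a-x_b)\;:\;h\in{\textstyle\bigwedge^p}\Theta_n\big((2j+p-1)\eta\big)\Big\}.
\end{equation}
The zeros of $h$ on the diagonals cancel the poles, and comparing multipliers gives $K^p_j\subseteq V_j\otimes\dots\otimes V_{j+p-1}$. Identify $V=V_0$ with $V_j$ by $f\mapsto f(x-2j\tau)$. Then $K_j^p$ becomes a subspace $K^p\subseteq V^{\otimes p}$ independent of $j$, and
\[
A=Q_n(E,\tau):=TV/(K^2).
\]
This is the definition of \cite{Sm1,TV}. See \cite{CKS,Sm3} for its agreement with the other standard ones.

Tate and Van den Bergh \cite{TV} proved that, for $n\geq3$ and every $\tau$, the algebra $A$ is noetherian, Koszul and AS-regular with Hilbert series $(1-t)^{-n}$. The same holds for $n=1,2$, where $A$ is $\C[x]$ or has a single relation of tensor rank 2. The space $K^p$ lies in each $V^{\otimes a}\otimes K^2\otimes V^{\otimes(p-a-2)}$ and has dimension $\binom np$. Hence the $K^p$ are the terms of the Koszul complex.

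We always view a graded module $F$ as a sequence of maps $F_j\otimes V_j\to F_{j+1}$ which kill the spaces $K_j^2$. For $z\in E$ let $M_z$ be the point module with basis $(u_j)_{j\geq0}$ and action $u_jf=f(z+j\eta)u_{j+1}$ for $f\in V_j$. The tails of these modules are distinct, and we call them the \emph{points of $E$}.

\begin{rem}\label{rem: normalise}
The data $(V_j,K^2_j)$ depend only on $E$ and the image of $\eta$ in $E$. Indeed, changing the basis of $\Lambda$ or the lift of $\eta$ rescales the coordinate and multiplies these spaces by compatible exponentials. So in studying graded modules we may take $\tau=0$ if $N=1$, in which case $A$ is a polynomial ring. If $1<N<\infty$ we may take $\eta=1/N$ and $\tau=1/(nN)$.
\end{rem}

Let $D$ be an effective divisor of degree $d\leq n-1$. Write $V_j(D)\subseteq V_j$ for the functions vanishing on $D$. Define $K^p_j(D)$ by requiring $h$ in \eqref{eq: koszul} to vanish on $D$ in each variable. Dividing by a theta function with divisor $D$, and then translating, identifies these spaces with the spaces $V_j$ and $K_j^p$ of $Q_{n-d}(E,\eta/(n-d))$. Thus $F$ restricts to a graded module $F|_D$ over that algebra, for which $N$ is unchanged. The complex $C_j(D)$ with terms
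\[
C_j(D)_p=F_{j-p}\otimes K^p_{j-p}(D)\qquad(0\leq p\leq n-d),
\]
whose differential lets the first tensor factor act on $F$, has homology $\Tor_p(F|_D,\C)_j$.

\subsection{Cocycle twists}\label{subsec: twists}
The operators $f\mapsto f(x+1/n)$ and $f\mapsto e^{2\pi ix}f(x+\omega/n)$ on $V$ preserve $K^2$, so they define automorphisms of $A$. They translate divisors by generators of $E[n]$, and their commutator is a primitive $n$th root of unity. Suppose that a subgroup $G\subseteq E[n]$ is lifted to an action on $A$ by scalar multiples of products of these operators. Then $A$ is graded by $G^\vee$. A 2-cocycle $\mu$ on $G^\vee$ defines the algebra $A^{G,\mu}$, with product $a*b=\mu(\chi,\chi')ab$ for $a\in A_\chi$ and $b\in A_{\chi'}$.

Up to a coboundary, $\mu$ is inflated from the quotient of $G^\vee$ by the radical of its commutator pairing. After shrinking $G$ we may therefore assume that this pairing is nondegenerate. This forces $G=E[\ell]$ for some $\ell$, and $E[\ell]$ lifts precisely when $\ell^2\mid n$. So nothing is lost by assuming the following whenever twists are discussed.

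\begin{hyp}
$G=E[\ell]$ with $\ell\geq2$ and $\ell^2\mid n$, and $\mu$ is nondegenerate.
\end{hyp}

The twisted group algebra of $G^\vee$ is then $\End U$, where $U$ is an $\ell$-dimensional projective representation of $G$. Its cocycle $\alpha$ is nondegenerate, so $U$ is the only irreducible projective representation with that cocycle. One has $A^{G,\mu}\cong(A\otimes\End U)^G$; see \cite[\S2.2]{Dav} and \cite[\S3]{CS1}.

\section{Modules under twisting}\label{sec: modules}
An \emph{$\alpha$-equivariant} $A$-module is a graded module $F$ with graded linear bijections $\phi_g$, for $g\in G$, satisfying $\phi_g(va)=\phi_g(v)a^g$ and $\phi_g\phi_h=\alpha(g,h)\phi_{gh}$.

A fat point $F$ has endomorphism ring $\C$. If $H\subseteq G$ stabilises its isomorphism class, there are semilinear automorphisms $\phi_h$ of a tail of $F$, for $h\in H$, and they are unique up to scalars. They define a class $\beta_F\in H^2(H,\C^\times)$.

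\begin{lemma}\label{lem: clifford}
The functor $F\mapsto\operatorname{Hom}_G(U,F)$ is an equivalence from $\alpha$-equivariant $A$-modules to graded $A^{G,\mu}$-modules, and it divides Hilbert series by $\ell$.

The fat points of $A^{G,\mu}$ correspond bijectively to $G$-orbits of pairs $(F,W)$. Here $F$ is a fat point of $A$, with multiplicity $e$ and stabiliser $H$, and $W$ is an irreducible projective representation of $H$ with cocycle $\alpha\beta_F^{-1}$. The corresponding multiplicity is
\begin{equation}\label{eq: mult}
[G:H]\,e\dim W/\ell .
\end{equation}
\end{lemma}
\begin{proof}
Each $G^\vee$-homogeneous component of $A\otimes\End U$ contains a unit. So taking invariants is an equivalence from its $G$-equivariant modules to $A^{G,\mu}$-modules (compare \cite[\S3.4]{CS1}). By Morita equivalence, these equivariant modules are the $F\otimes U^*$ with $F$ $\alpha$-equivariant. Each $F_j$ is a sum of copies of $U$, which gives the Hilbert series.

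The equivalence preserves finite generation and finite-dimensionality, so it passes to $\qgr$. The rest is Clifford theory. An irreducible equivariant object of finite length over $A$ is the sum of the translates of an irreducible subobject $F$, so it is semisimple over $A$. It is induced from its $F$-isotypic component $F\otimes W$, and $W$ is irreducible with the stated cocycle. Conversely, each such induced object is irreducible and determines $(F,W)$ up to the action of $G$.
\end{proof}

\section{Fat points of Sklyanin algebras}\label{sec: sklyanin}
This section proves Theorem \ref{thm: sklyanin}. By Remark \ref{rem: normalise} we may assume $N\geq2$. Throughout, $F$ is a finitely generated graded $A$-module with $\dim F_j=e>0$ for $j\gg0$. Such a module has finite length in $\qgr(A)$, and its composition factors are fat points.

\subsection{Secant sheaves}
For $0\leq d\leq n-1$, the $C_j(D)$ are the fibres of a complex $\cC_j^d$ of vector bundles on $S^dE$. Let $\cH_j^d$ be its zeroth homology sheaf. The fibre of $\cH_j^d$ at $D$ is
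\[
F_j/F_{j-1}V_{j-1}(D).
\]
We use the same symbols for the pullbacks to $E^d$.

Since $F$ is finitely generated, $\cH^0_j=0$ for $j\gg0$. On the other hand $\cH_j^{n-1}\neq0$ for $j\gg0$. Indeed, some nonzero $f\in V_{j-1}$ acts with determinant zero, and $f$ spans $V_{j-1}(D)$ when $D$ consists of $n-1$ of its zeros.

\begin{defn}
The \emph{secant rank} of $F$ is the least $d$ such that $\cH^d_j\neq0$ for infinitely many $j$. For this $d$ we write $\cH_j=\cH_j^d$.
\end{defn}

For $D=z_1+\dots+z_d$ let $D_i$ be the divisor obtained by omitting $z_i$. Let $T_i\colon E^d\to E^d$ subtract $\eta$ from the $i$th coordinate. Let $\cM_{i,j}$ be the line bundle on $E^d$ with fibre $V_{j-1}(D_i)/V_{j-1}(D)$. Evaluation at $z_i$ gives
\begin{equation}\label{eq: M}
\cM_{i,j}\cong\operatorname{pr}_i^*\cL_{j-1}\otimes\cO\Big(-\sum_{k\neq i}\{z_i=z_k\}\Big).
\end{equation}

\begin{lemma}\label{lem: exact}
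For $1\leq d\leq n-1$ and each $i$ there is an exact sequence of complexes on $E^d$
\[
0\to\cC^d_j\to\cC_j^{d-1}\to T_i^*\cC^d_{j-1}[1]\otimes\cM_{i,j}\to0,
\]
where the middle term has fibre $C_j(D_i)$.
\end{lemma}
\begin{proof}
The second map reduces the last tensor factor modulo $V_{j-1}(D)$, so it commutes with the differentials. Exactness can be checked on fibres. After dividing by a theta function with divisor $D_i$ we may suppose that $D=z$ is a single point, with $n$ replaced by $r=n-d+1\geq2$.

The map now sets $x_p=z$ in \eqref{eq: koszul}, and so has kernel $K^p_{j-p}(z)$. As $r\geq2$, the point $z$ is not a base point of the space $\Theta_r(c)$ occurring in \eqref{eq: koszul}. Hence $h(x_1,\dots,x_{p-1},z)$ runs through the whole $(p-1)$th exterior power of the subspace of $\Theta_r(c)$ vanishing at $z$. Multiplication by $\zeta(x-z)$ carries that subspace isomorphically onto the subspace of $\Theta_r(c-\eta)$ vanishing at $z-\eta$. The image is therefore $K^{p-1}_{j-p}(z-\eta)$, as required.
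\end{proof}

The homology sequence ends with
\begin{equation}\label{eq: psi}
T_i^*\cH^d_{j-1}\otimes\cM_{i,j}\xrightarrow{\ \psi_i\ }\cH_j^d\to\cH_j^{d-1}\to0,\qquad\psi_i(\bar v\otimes\bar f)=\overline{vf}.
\end{equation}

\begin{lemma}\label{lem: iso}
Let $d$ be the secant rank of $F$. For $j\gg0$ the sheaf $\cH_j$ is nonzero and every $\psi_i$ is an isomorphism.
\end{lemma}
\begin{proof}
By minimality of $d$ there is $j_0$ such that $\psi_i$ is surjective for $j>j_0$. Hence $\cH_j\neq0$ for all $j\geq j_0$. Undoing the translations and the twists by line bundles turns these maps into a chain of successive quotients of the coherent sheaf $\cH_{j_0}$. The kernels form an ascending chain, which stabilises.
\end{proof}

The next lemma is the key point. A constant map to $E$ is given degree zero.

\begin{lemma}\label{lem: curves}
Let $j$ be as in Lemma \ref{lem: iso}, let $X$ be a smooth projective curve, and let $\gamma=(\gamma_1,\dots,\gamma_d)\colon X\to E^d$ have image in $\Supp\cH_j$. Then
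\begin{equation}\label{eq: degree}
n\deg\gamma_i=\sum_{k\neq i}\deg(\gamma_i-\gamma_k)\qquad\text{for all }i.
\end{equation}
Consequently
\begin{equation}\label{eq: degreesum}
(n-2d)\sum_i\deg\gamma_i+2\deg\Big(\sum_i\gamma_i\Big)=0.
\end{equation}
\end{lemma}
\begin{proof}
Put $\cG_t=(T_i^{-t}\gamma)^*\cH_{j+t}$ for $t\geq0$. The sheaf $\cG_0$ has rank $r>0$. The degree $\delta$ of $\gamma^*\cM_{i,j}$ is unchanged by varying $j$ or translating $\gamma$. So Lemma \ref{lem: iso} gives $\deg\cG_t=\deg\cG_0+tr\delta$.

On the other hand $\cG_t$ is the cokernel of a map $\cW_t^{\oplus e}\to\cO_X^{\oplus e}$. Here $\cW_t$ is the subbundle of a trivial bundle whose fibres are the spaces $V_{j+t-1}(D)$, and its degree $w$ does not depend on $t$. The image and the kernel of this map are subsheaves of trivial bundles, so both have degree at most 0. Hence $0\leq\deg\cG_t\leq-ew$ for all $t$, and $\delta=0$. By \eqref{eq: M} this is \eqref{eq: degree}.

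Degree is a quadratic form on maps $X\to E$ modulo constants. Thus $\sum_{i<k}\deg(\gamma_i-\gamma_k)=d\sum\deg\gamma_i-\deg\sum\gamma_i$, and summing \eqref{eq: degree} over $i$ gives \eqref{eq: degreesum}.
\end{proof}

\begin{lemma}\label{lem: rankone}
A fat point of secant rank $1$ is a point of $E$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem: iso} there is $z\in E$ such that $F'_j=F_{j-1}V_{j-1}(z+j\eta)$ is a proper subspace of $F_j$ for all $j\gg0$. Since $\psi_1$ is well defined, $F'_{j-1}V_{j-1}\subseteq F'_j$. These spaces form a submodule of infinite codimension, so they vanish. Thus $f\in V_{j-1}$ acts as $f(z+j\eta)$ times a fixed linear map. Any nonzero element of large degree therefore generates a tail of $M_{z+\eta}$.
\end{proof}

\subsection{Points of infinite order}
In this subsection $N=\infty$.

\begin{proof}[Proof of Theorem \ref{thm: sklyanin}(i)]
Let $F$ be a fat point which is not a point of $E$. Its secant rank $d$ is at least 2 by Lemma \ref{lem: rankone}. For $j\gg0$, Lemma \ref{lem: iso} shows that the nonempty closed set $\Supp\cH_j\subseteq E^d$ is stable under $T_1T_2^{-1}$. Since $\Z\eta$ is Zariski dense in $E$, the support contains a curve
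\[
\gamma(t)=(z_1+t,\,z_2-t,\,z_3,\dots,z_d),\qquad t\in E.
\]
If $d\geq3$, then \eqref{eq: degree} for $i=3$ reads $0=2$. So $d=2$, and \eqref{eq: degree} for $i=1$ reads $n=4$.
\end{proof}

For $n=4$, Smith and Staniszkis \cite{SS} proved that, apart from the points of $E$, there are exactly four fat points of each multiplicity $e\geq1$. We need to know how $G=E[2]$ acts on them.

\begin{proposition}\label{prop: four}
Let $n=4$, and let $F$ be a fat point of multiplicity $e$ which is not a point of $E$. Then $F$ is fixed by $E[2]$, and $\beta_F$ is trivial if and only if $e$ is odd.
\end{proposition}
\begin{proof}
Take $j\gg0$ throughout. By the preceding proof $d=2$, and there is $s\in E$ such that $\Supp\cH_j$ contains $P_j=\rho^{-1}(s+j\eta)\cong\PP^1$. Let $X_j\cong E$ be the preimage of $P_j$ in $E^2$, and put $\cG_j=\cH_j|_{P_j}$.

The torsion in the pullback of $\cG_j$ to $X_j$ has finite support stable under $T_1T_2^{-1}$. So $\cG_j$ is a nonzero vector bundle. It is the cokernel of a map $\cO(-1)^{\oplus2e}\to F_j\otimes\cO$. Hence it is globally generated, and the map $F_j\to H^0(\cG_j)$, $v\mapsto\bar v$, is onto.

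Let $D=z_1+z_2\in P_j$ with $z_1\neq z_2$. Write $f\in V_{j-1}$ as $f_1+f_2$ with $f_i\in V_{j-1}(D_i)$. For $v\in F_{j-1}$ we have
\begin{equation}\label{eq: action}
\overline{vf}(D)=\psi_1\big(\bar v(T_1D)\otimes\bar f_1\big)+\psi_2\big(\bar v(T_2D)\otimes\bar f_2\big).
\end{equation}
Suppose that $\cG'_j\subseteq\cG_j$ are subbundles whose pullbacks are matched by $\psi_1$. Interchanging the coordinates shows that they are also matched by $\psi_2$. By \eqref{eq: action}, the elements $v$ with $\bar v\in H^0(\cG'_j)$ then form a submodule. Taking $\cG_j'=0$ shows that $F_j=H^0(\cG_j)$.

Now let $\cO(b)\otimes U_j$ be the part of $\cG_j$ of largest slope. The bundle $\cM_{1,j}$ has degree 0 on $X_j$. Therefore $b\geq0$ is independent of $j$, and on these parts $\psi_1$ is an isomorphism of line bundles tensored with a linear isomorphism $U_{j-1}\to U_j$. A line in one $U_j$ thus produces matched subbundles $\cO(b)$. As $F$ is irreducible, $\cG_j\cong\cO(e-1)$.

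It follows that $\psi_1$ is unique up to a scalar in each degree. By \eqref{eq: action}, the pair $(s,e)$ determines $F$. Translation by $E[2]$ preserves $P_j$, so it fixes $F$.

Finally, $\phi_g$ induces an automorphism of $\cO(e-1)$ covering the action of $g$ on $P_j$. The group $E[2]$ acts faithfully on $P_j$, and lifts of its two generators to $GL_2(\C)$ anticommute. Their commutator on $F_j=H^0(\cO(e-1))$ is therefore $(-1)^{e-1}$.
\end{proof}

\subsection{Points of finite order}\label{subsec: finite}
Assume now that $2\leq N<\infty$, with $\eta=1/N$ and $\tau=1/(nN)$. We will prove the following statement.

\begin{theorem}\label{thm: multiplicity}
A fat point of multiplicity $e$ and secant rank $d$ has $d\leq\lceil n/2\rceil$. If $2d\neq n$ then $e=N^{d-1}$. If $2d=n$ then $e=kN^{d-2}$ with $1\leq k\leq N$.
\end{theorem}

By Lemma \ref{lem: iso}, the sets $\Supp\cH_j\subseteq S^dE$ are periodic in $j$ for $j\gg0$. Let $Z$ be the union of the finitely many sets that occur.

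\begin{lemma}\label{lem: support}
Let $F$ have secant rank $d$.
\begin{itemize}
\item[(i)] $F|_D$ is finitely generated if $\deg D<d$. If $\deg D=d$, it is finitely generated exactly when $D\notin Z$.
\item[(ii)] Every composition factor of $F$ has secant rank at least $d$.
\item[(iii)] For $j\gg0$ the complex $\cC^d_j$ is exact outside $Z$.
\end{itemize}
\end{lemma}
\begin{proof}
The module $F|_D$ is finitely generated if and only if $H_0(C_j(D))=0$ for $j\gg0$. This gives (i). Part (ii) follows, because the algebra acting on $F|_D$ is noetherian.

For (iii), note that $\cC^0_j$ is exact for $j\gg0$ because $A$ is noetherian. Suppose that $1\leq d'\leq d$ and that $\cC_j^{d'-1}$ is exact for $j\geq j_0$. Let $\deg D=d'$, and suppose that $C_j(D)$ is not exact for some $j\geq j_0$. By Lemma \ref{lem: exact} and $T_i^N=1$, no $C_{j+tN}(D)$ with $t\geq0$ is exact. So $\Tor(F|_D,\C)$ is infinite-dimensional, and $F|_D$ is not finitely generated. By (i), $d'=d$ and $D\in Z$. The result follows by induction on $d'$.
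\end{proof}

\begin{lemma}\label{lem: lower}
Let $F$ have secant rank $d$ with $2d\neq n$. Then $2d\leq n+1$. If $j\gg0$ and $P$ is a fibre of $\rho$ meeting $\Supp\cH_j$, then
\[
N^{d-1}\leq\operatorname{length}(\cH_j|_P)\leq e.
\]
\end{lemma}
\begin{proof}
By \eqref{eq: degreesum}, $Z$ contains no curve lying in a fibre of $\rho$. So $\cC^d_j|_P$ has nonzero homology of finite support, by Lemma \ref{lem: support}(iii). It is a complex of vector bundles of length $n-d$ on $\PP^{d-1}$. The acyclicity lemma \cite{PS} and the Auslander--Buchsbaum formula give $n-d\geq d-1$.

The $p$th term of this complex is a sum of copies of $\cO(-p)$, and $H^p(P,\cO(-p))=0$ for $p\geq1$. So $F_j$ maps onto the zeroth hypercohomology group. Since the homology has finite support, that group is $H^0(\cH_j|_P)$. This proves the upper bound.

Let $\widetilde P\subseteq E^d$ be the preimage of $P$. The map $\widetilde P\to P$ is flat of degree $d!$. Hence the pullback of $\cH_j|_P$ has length at least $|S_z|$ at each point $z$ of its support, where $S_z$ is the stabiliser of $z$ in $S_d$. By Lemma \ref{lem: iso}, the support is stable under the group
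\[
\Gamma=S_d\ltimes\{a\in(\Z/N)^d:|a|=0\},
\]
in which $a$ acts as translation by $a\eta$.

The same lemma lets us replace $(j,z)$ by $(j+|a|,z+a\eta)$ for any $a\in\N^d$, moving $P$ accordingly, without changing the total length. So we may assume that coordinates of $z$ which agree modulo $\Z\eta$ are equal. The stabiliser of $z$ in $\Gamma$ is then $S_z$. The total length on $\widetilde P$ is therefore at least $|\Gamma|=d!\,N^{d-1}$, which proves the lower bound.
\end{proof}

To bound $e$ from above we use the modules of \cite[\S2.3]{Od}. Choose $z\in\C^d$ with coordinates distinct modulo $\Z\eta+\Lambda$. Let $\Pi_z$ have basis $(u_a)_{a\in\Z^d}$, where $\deg u_a=|a|$, and put
\begin{equation}\label{eq: Pi}
u_af=\sum_{i=1}^d\frac{f(w_i)}{\prod_{k\neq i}\theta(w_i-w_k)}\,u_{a+\epsilon_i},\qquad w=z+a\eta,\quad f\in V_{|a|}.
\end{equation}
This is a module. Indeed, apply a relation $h(x,y)\zeta(x-y)$ to $u_a$. The coefficient of $u_{a+2\epsilon_i}$ vanishes because $\zeta(-\eta)=0$. The coefficient of $u_{a+\epsilon_i+\epsilon_k}$ is a multiple of $h(w_i,w_k)+h(w_k,w_i)=0$.

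We have $V_{j+N}=V_j$. The identities $\theta(x+1)=-\theta(x)$ and $f(x+1)=(-1)^nf(x)$ show that the operators
\[
\Phi_i(u_a)=(-1)^{|a|+(n+d)a_i}u_{a+N\epsilon_i}
\]
commute with \eqref{eq: Pi} and with one another.

\begin{lemma}\label{lem: upper}
A fat point of secant rank $d$ has multiplicity $e\leq N^{d-1}$.
\end{lemma}
\begin{proof}
Put $q=nN$, so that the identifications $V\cong V_j$ have period $q$. Let $R=\bigoplus_tA_{qt}$. The space $\bigoplus_{t\in\Z}(\Pi_z)_{j+qt}$ is free of rank $N^{d-1}$ over the Laurent polynomial ring in $\Phi_1^n$ and the $\Phi_i\Phi_1^{-1}$, and this ring commutes with $R$. Let $I\subset R$ be the graded ideal annihilating every $\Pi_z$. Then $R/I$ satisfies the standard identity of degree $2N^{d-1}$.

We claim that $I_m\subseteq A_{m-1}V_j(D)$ for all $m>0$, all $j$ and all $D\in S^dE$. The family of subspaces $V_j(D)\subset V$ is the same for every $j$, so it is enough to treat one $j$.

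First apply Lemma \ref{lem: exact} to the module $A$; its proof makes no use of the Hilbert function. The Koszul complex of $A$ has no higher homology. By induction on $d$ and on the degree, neither has any $C_m(D)$. Taking Euler characteristics shows that $A_{m-1}V_j(D)$ has codimension $\binom{m+d-1}{d-1}$ in $A_m$ for every $D$. These subspaces thus form a subbundle over $S^dE$, and it suffices to prove the claim for a dense set of $D$.

Take $D=\sum(z_i-\eta)$, and consider the map
\[
A_m\to(\Pi_z)_{-m}^*,\qquad a\mapsto\big(v\mapsto u_0^*(va)\big).
\]
It kills $A_{m-1}V_{-1}(D)$. Any $d$ distinct points impose independent conditions on $V$. So, by induction on $m$, the image is spanned by the $u^*_{-b}$ with $b\in\N^d$ and $|b|=m$. Counting dimensions shows that the kernel equals $A_{m-1}V_{-1}(D)$. This kernel contains $I_m$, which proves the claim.

Now $F'=\bigoplus_tF_{qt}$ is a 1-critical $R$-module. By the claim, and because $\cH_j\neq0$ for $j\gg0$, the submodule $F'I$ has infinite codimension. So $F'I=0$.

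As $R$ is noetherian, we may truncate $F'$ so that all its nonzero graded submodules have the same annihilator $\mathfrak p$. Then $R/\mathfrak p$ is a prime PI ring. Every nonzero ideal of such a ring meets the centre nontrivially \cite[\S13.6]{MR}, so there is a nonzero homogeneous central element $c$ of some degree $m>0$. It acts injectively on $F'$. For large $j\in q\Z$, it therefore identifies the spaces $F_j,F_{j+m},F_{j+2m},\dots$ with a single $e$-dimensional module over $\bigoplus_t(R/\mathfrak p)_{mt}$. This module is simple because $F$ is 1-critical. By Burnside's theorem, $M_e(\C)$ satisfies the standard identity of degree $2N^{d-1}$. Hence $e\leq N^{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: multiplicity}]
If $2d\neq n$, combine Lemmas \ref{lem: lower} and \ref{lem: upper}. Suppose that $2d=n$, so that $d\geq2$, and choose $p\in E$. By Lemma \ref{lem: support}(i), $F|_p$ is a finitely generated $Q_{n-1}$-module of secant rank at least $d-1$. Its composition factors also have secant rank at least $d-1$. Since $n-1$ is odd, the case already proved shows that their multiplicities are divisible by $N^{d-2}$. So $N^{d-2}$ divides $e$, and $e\leq N^{d-1}$ by Lemma \ref{lem: upper}.
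\end{proof}

The following proposition completes the proof of Theorem \ref{thm: sklyanin}(ii).

\begin{proposition}
For $2\leq d\leq\lceil n/2\rceil$ there is a fat point of multiplicity $N^{d-1}$.
\end{proposition}
\begin{proof}
Let $t_1=1$ and $t=(t_2,\dots,t_d)\in(\C^\times)^{d-1}$. Let $F$ be the part in non-negative degrees of $\Pi_z/\sum_i(\Phi_i\Phi_1^{-1}-t_i)\Pi_z$. Then $\dim F_j=N^{d-1}$. Fix an effective divisor $D_0$ of degree $n-2d+1$ which misses the orbits $z_i+\Z\eta$. We claim that for very general $t$,
\[
F_j=F_{j-1}V_{j-1}(D_0+D')\qquad\text{for all }j\geq1\text{ and }D'\in S^{d-1}E.
\]
Granting this, $F|_{D_0}$ is a $Q_{2d-1}$-module of secant rank at least $d$. By Lemma \ref{lem: support}(ii) and Theorem \ref{thm: multiplicity}, its composition factors have multiplicity $N^{d-1}$. So it is irreducible in $\qgr$, and hence so is $F$.

Suppose that a nonzero $\xi\in F_j^*$ kills $F_{j-1}W$, where $W=V_{j-1}(D_0+D')$. Choose $a$ with $\xi(u_a)\neq0$, and $i$ such that $D'$ misses $z_i+\Z\eta$. Put $b=a-\epsilon_i$ and $w=z+b\eta$. By \eqref{eq: Pi}, the equations $\xi(u_bf)=0$ for $f\in W$ give a linear relation among the evaluations at $w_1,\dots,w_d$. The evaluation at $w_i$ occurs with nonzero coefficient.

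Now $W$ is the space of sections of a line bundle of degree $d$, so any $d-1$ distinct points outside $D_0+D'$ impose independent conditions on it. It follows that no $w_k$ lies in $D'$ and that $D_0+D'+\sum w_k\in|\cL_{j-1}|$. Moreover the relation is unique up to a scalar, and none of its coefficients vanishes. Thus $D'$ lies in a fixed linear system of dimension $d-2$, and each ratio $\xi(u_{a+\epsilon_k-\epsilon_i})/\xi(u_a)$ is nonzero and given by a rational function of $D'$.

Repeating this step $N$ times expresses each $t_k/t_i$ as a rational function of $D'$. There are only countably many choices of $(j,a,i)$. So $t$ lies in a countable union of subvarieties of dimension at most $d-2$, which proves the claim.
\end{proof}

We need one more fact in order to control stabilisers.

\begin{lemma}\label{lem: sum}
Let $F$ be a fat point of secant rank $d$ with $2\leq d<n/2$. For $j\gg0$, the support of $\cH_j$ lies in a single fibre of $\rho$.
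\end{lemma}
\begin{proof}
The set $Z$ is finite by \eqref{eq: degreesum}. So the zeroth homology sheaf of $\mathbf R\rho_*\cC_j^d$ is $\rho_*\cH_j$.

Write $S^dE$ as the bundle of lines in $\cA$, where $\cA$ is the Fourier--Mukai transform of a line bundle of degree $d$. The $p$th term of $\cC^d_j$ is then $F_{j-p}\otimes\rho^*\bigwedge^p\cB_p\otimes\cO(-p)$. Here $\cB_p$ is, up to an automorphism of $E$, the transform of a line bundle of degree $n-d$. The bundles $\cA$ and $\cB_p$ are stable of degree $-1$, with ranks $d$ and $n-d$ \cite{Mu}.

The terms with $0<p<d$ have no direct images. Those with $p\geq d$ have only an $R^{d-1}\rho_*$, and $R^{d-1}\rho_*\cO(-d)=\det\cA$. The hypercohomology spectral sequence therefore gives an exact sequence
\[
F_{j-d}\otimes\cE\to F_j\otimes\cO_E\to\rho_*\cH_j\to0,\qquad\cE={\textstyle\bigwedge^d}\cB_d\otimes\det\cA.
\]
The bundle $\cE$ is semistable of slope $-1-d/(n-d)>-2$. The image of the first map has rank $e$, and so has degree greater than $-2e$. Hence $\cH_j$ has length less than $2e$. By Lemma \ref{lem: lower} and Theorem \ref{thm: multiplicity}, each fibre meeting the support contributes at least $N^{d-1}=e$.
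\end{proof}

\section{Twists of Sklyanin algebras}\label{sec: twists}
We now combine \S\ref{sec: modules} and \S\ref{sec: sklyanin}.

\subsection{Fat points over $A^{G,\mu}$}
\begin{proof}[Proof of Theorem \ref{thm: infinite}]
The group $G$ acts freely on the points of $E$. By Lemma \ref{lem: clifford}, these give fat points of $A^{G,\mu}$ parameterised by $E/G$, of multiplicity $\ell^2/\ell=\ell$. For $n>4$ there are no others, by Theorem \ref{thm: sklyanin}(i).

Let $n=4$, and let $F$ be one of the four remaining fat points of $A$ of multiplicity $e$. By Proposition \ref{prop: four}, $H=G$. The group $H^2(G,\C^\times)$ has order 2 and is generated by $\alpha$.

If $e$ is even then $\alpha\beta_F^{-1}$ is trivial. There are four choices of $W$, all of dimension 1, and each gives multiplicity $e/2$. If $e$ is odd then $W=U$, which gives one fat point of multiplicity $e$. So every positive integer is obtained 16 times from even $e$, and every odd integer is obtained 4 more times from odd $e$.
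\end{proof}

\begin{corollary}
If $\tau$ has infinite order and $n\neq4$, the only finite-dimensional simple module over $A$, or over $A^{G,\mu}$, is the trivial one.
\end{corollary}
\begin{proof}
A nontrivial such module $S$ gives a finitely generated graded module $\bigoplus_{j\geq0}St^j$ with constant Hilbert function. It is isomorphic in $\qgr$ to its own shift, so the shift permutes its finitely many composition factors. But the shift acts on the set of fat points, which is $E$ or $E/G$, as translation by $(n-2)\tau$. This has no finite orbits.
\end{proof}

\subsection{Point modules for arbitrary $\tau$}
\begin{proof}[Proof of Theorem \ref{thm: points}]
Note that $n\geq8$, since $\ell^2\mid n$ and $n>4$. The case $N=\infty$ is covered by Theorem \ref{thm: infinite}.

Suppose that $2\leq N<\infty$ and that $A^{G,\mu}$ has a point module. By \eqref{eq: mult}, there is a fat point $F$ of $A$ with $[G:H]\,e\leq\ell$. Let $d$ be its secant rank. If $d=1$ then $H$ is trivial by Lemma \ref{lem: rankone}, which is impossible. If $2d\geq n$, Theorem \ref{thm: multiplicity} gives $e\geq2^{n/2-2}>\sqrt n\geq\ell$, which is also impossible.

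So $2\leq d<n/2$ and $e=N^{d-1}$. An element $h\in H$ preserves $\Supp\cH_j$ for $j\gg0$, and it changes the sum of a divisor by $dh$. Lemma \ref{lem: sum} shows that $dh=0$. Thus $H\subseteq E[m]$ with $m=\gcd(d,\ell)$, and $N^{d-1}\ell^2/m^2\leq\ell$. Therefore
\[
2^{d-1}\leq N^{d-1}\leq m^2/\ell\leq m\leq d.
\]
This forces equality throughout, so that $N=d=m=\ell=2$.

For the converse, normalise $\eta$ as in Remark \ref{rem: normalise}. In both cases $V_j=V$ for all $j$. The actions of $G$ on these copies of $V$ lift the same translations, so they differ by characters. Rescaling each $\phi_g|_{F_j}$ by a suitable character absorbs the difference without changing $\alpha$. So we may suppose that the actions agree.

If $N=1$ then $A$ is a polynomial ring. A $G$-fixed point of $\PP(V^*)$ has $e=1$, $H=G$ and trivial $\beta_F$. Taking $W=U$ in \eqref{eq: mult} gives multiplicity 1.

Finally let $N=\ell=2$, so that $\eta=\frac12\in G$. The function $\zeta$ is odd. Hence the relations are symmetric tensors, and they vanish at every pair $(x,x+\frac12)$. Fix a general $z\in\C$, and write $f=\sum_\chi f_\chi$ for the decomposition of $f\in V$ under $G$. Consider the quadratic form
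\[
q(f)=\sum_{\chi\in G^\vee}\chi(\eta)f_\chi(z)^2=\frac14\sum_{g\in G}f^g(z)\,f^{g+\eta}(z).
\]
Each term on the right is a multiple of $f(x)f(x+\frac12)$ for some $x$. So the polarisation of $q$ kills the relations.

Choose a basis of $\End U$ consisting of eigenvectors $\sigma_\chi$ for $G$, scaled so that $\det\sum y_\chi\sigma_\chi=\sum\chi(\eta)y_\chi^2$. Put $a(f)=\sum f_\chi(z)\sigma_\chi$. Let $F_j=U$ for $j\geq0$, and let $f$ act by $a(f)$ in even degrees and by its adjugate in odd degrees. The product of these two operators, in either order, is the scalar $q(f)$. So $F$ is an $A$-module. It is $\alpha$-equivariant and generated in degree 0, with Hilbert series $2/(1-t)$. By Lemma \ref{lem: clifford} it gives a fat point of $A^{G,\mu}$ of multiplicity 1, and a shifted tail of this is a point module.
\end{proof}

\end{document}
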